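\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[The large degree limit of the zero-free region]{A short proof of the limit theorem for the zero-free region of the independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bencs, Buys and Peters proved that the maximal zero-free region of the independence polynomial for graphs of degree at most $d+1$, rescaled by $d$, converges to a domain defined by a semigroup of exponential maps. We give a short self-contained proof. One inclusion comes from the fact that a small translation makes a convex invariant set strictly invariant for a nearby parameter. The other rests on the density of zeros outside the cardioid, which we derive directly from Montel's theorem. We also reprove their description of the limit domain, including the formula for its boundary near the positive real axis.
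\end{abstract}

\maketitle

\section{Introduction}

A region in which a partition function has no complex zeros carries both physical and algorithmic information. It excludes phase transitions in the sense of Yang and Lee~\cite{YL}, and it leads to efficient approximation algorithms by the method of Barvinok~\cite{Bar} and Patel and Regts~\cite{PaR}. This paper concerns the partition function of the hard-core model on a finite graph $G$, the independence polynomial
\[
Z_G(\lambda)=\sum_{I\subseteq V(G)\text{ independent}}\lambda^{|I|}.
\]

For $d\ge2$ let $\cG_d$ be the class of graphs of maximum degree at most $d+1$. Let $\cZ_d$ be the set of all zeros of their independence polynomials, and put $\cU_d=\C\setminus\overline{\cZ_d}$. It is natural to compare $\cU_d$ with the cardioid $\cC_d$ that Peters and Regts~\cite{PR} obtained from regular trees. The cardioid and its rescaled limit are
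\[
\cC_d=\Big\{\frac{-d^du}{(d+u)^{d+1}}:|u|<1\Big\},\qquad
\cC_\infty=\{-ue^{-u}:|u|<1\}.
\]

Bencs, Buys and Peters~\cite{BBP} identified the limit of the sets $d\cdot\cU_d$ as follows. Write $E_\Lambda(Z)=\Lambda e^{-Z}$, and let $V_\Lambda$ be the smallest subset of $\C$ that contains $0$ and is closed under all the operations
\begin{equation}\label{eq:op}
(Z_1,\dots,Z_n)\longmapsto E_\Lambda(s_1Z_1+\dots+s_nZ_n),\qquad s_i\ge0,\quad s_1+\dots+s_n\le1 .
\end{equation}
Let $\cV_\infty$ be the set of $\Lambda$ for which $V_\Lambda$ is bounded, and let $\cU_\infty$ be its interior. We give new proofs of both main results of~\cite{BBP}.

\begin{thm}[\cite{BBP}]\label{thm:A}
The set $\cU_\infty$ is bounded. For every closed $K_1\subseteq\cU_\infty$ and every open $K_2\supseteq\overline{\cU_\infty}$ we have $K_1\subseteq d\cdot\cU_d\subseteq K_2$ for all large $d$. In particular, $d\cdot\cU_d\to\cU_\infty$ in the Hausdorff distance.
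\end{thm}

To state the second result, note that $\gamma^2-\sin^2\gamma$ is strictly increasing on $[0,\pi]$. For $0<\theta<\pi$ we can therefore define $\gamma\in(\theta,\pi)$ and $\rho(\theta)$ by
\begin{equation}\label{eq:rho}
\gamma^2-\sin^2\gamma=\theta^2,\qquad
\rho(\theta)=\frac{\gamma+\theta}{\sin\gamma}\,e^{(\gamma-\theta)\cot\gamma}.
\end{equation}
We set $\rho(0)=e$.

\begin{thm}[\cite{BBP}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item The set $\cU_\infty$ is star-convex from $0$.
\item We have $\cU_\infty\subseteq\cC_\infty$ and $\partial\cU_\infty\cap\partial\cC_\infty=\{-1/e,e\}$.
\item For some $\theta_0>0$, the part of $\partial\cU_\infty$ in the sector $|\arg\Lambda|<\theta_0$ is the union of the analytic arc $\Gamma=\{\rho(\theta)e^{i\theta}:0\le\theta<\theta_0\}$ and its complex conjugate. The two arcs form a corner of angle $2\pi/3$ at $e$.
\end{enumerate}
\end{thm}

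\subsection{Known results and the earlier proof}

The set $\cU_d$ contains the disk $|\lambda|<d^d/(d+1)^{d+1}$ by \cite{Sh,SS}, and the interval $[0,d^d/(d-1)^{d+1})$ by \cite{PR}. It is contained in $\cC_d$ by work of de Boer, Buys, Guerini, Peters and Regts~\cite{BBGPR}, which builds on that of Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS}. Buys~\cite{Buys} showed that this inclusion is strict for small $d$.

The only earlier proof of Theorem~\ref{thm:A} that we know is the original one, on which the extension to hypergraphs~\cite{BB} relies. In the arXiv version of \cite{BBP} it has three substantial parts, which we treat as follows.

\smallskip
\emph{Strictly invariant convex sets.} In \cite{BBP} these are obtained from an analysis of the boundary of the convex hull of $V_\Lambda$ when $\Lambda$ is non-real, and from a contracting change of coordinates when $\Lambda>0$. We obtain them in both cases from a one-line identity, Lemma~\ref{lem:shift}.

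\emph{The dynamics of the exponential semigroup.} In \cite{BBP} it is shown that for non-real $\Lambda$ an unbounded $V_\Lambda$ is the whole plane, and bounded ones are studied through the Denjoy--Wolff theorem and the classification of Fatou components. We need none of this, because we pass to the limit in a bound that holds for finite $d$ (Lemma~\ref{lem:limit}).

\emph{Density of zeros outside the cardioid.} This is imported in \cite{BBP}. Its proof combines the implementation theorem of \cite{BGGS} with the equality of the zero and density loci from \cite{BBGPR}. We prove it in about a page (Lemma~\ref{lem:cardioid}).

\smallskip
As a result, the deepest fact used for Theorem~\ref{thm:A} is Montel's theorem. We retain from \cite{BBP} the use of convex invariant sets, the elementary Lemma~\ref{lem:strict}, and the idea of spending half of the degree on changing the parameter. Other borrowed ideas are credited where they occur, and are proved here.

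\subsection{Organization}
Section~\ref{sec:prelim} contains two known lemmas that link zeros to invariant sets. In Section~\ref{sec:traps} we construct strictly invariant sets. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{From graphs to rational functions}

Put
\[
F_\lambda(z_1,\dots,z_k)=\frac{\lambda}{(1+z_1)\cdots(1+z_k)} .
\]
Let $\cR_d$ be the smallest set of rational functions of $\lambda$ that contains $0$, and contains $F_\lambda(R_1,\dots,R_d)$ whenever it contains $R_1,\dots,R_d$. All these functions vanish at $\lambda=0$, so no denominator is identically zero. The following lemma is standard; see \cite{SS,W,Be,BBGPR}.

\begin{lemma}\label{lem:ratio}
We have $\lambda_0\in\cZ_d$ if and only if $R(\lambda_0)=-1$ for some $R\in\cR_d$.
\end{lemma}

\begin{proof}
Define the ratio $R_{G,v}$ of a graph $G$ at a vertex $v$ by $Z_G=(1+R_{G,v})Z_{G-v}$. It depends only on the component of $v$. Let $v_1,\dots,v_k$ be the neighbors of $v$ and let $G_i=G-\{v,v_1,\dots,v_{i-1}\}$. Then $Z_G=Z_{G_1}+\lambda Z_{G_{k+1}}$, and telescoping gives
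\[
R_{G,v}=F_\lambda(R_{G_1,v_1},\dots,R_{G_k,v_k}).
\]
In particular, joining a new root to the roots of disjoint trees applies $F_\lambda$ to their ratios. If $G\in\cG_d$, then $v_i$ has degree at most $d$ in $G_i$. So induction shows:
\begin{itemize}
\item[(a)] the nonzero members of $\cR_d$ are exactly the ratios of trees in $\cG_d$ at vertices of degree at most $d$;
\item[(b)] every ratio of a graph in $\cG_d$ is the ratio of a tree in $\cG_d$ at a vertex of the same degree.
\end{itemize}
Since $R_{G,v}(\lambda_0)=-1$ implies $Z_G(\lambda_0)=0$, (a) gives one direction. Conversely, a smallest graph in $\cG_d$ with a zero at $\lambda_0$ has ratio $-1$ there. By (b), some tree in $\cG_d$ has a zero at $\lambda_0$. A smallest such tree has ratio $-1$ at a vertex of degree at most one, and (a) applies.
\end{proof}

By induction, the members of $\cR_d$ therefore have no poles in $\cU_d$, and the nonzero members omit the values $0,-1,\infty$ on $\cU_d\setminus\{0\}$.

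\subsection{From rational functions to the exponential map}

\begin{definition}
A \emph{trap} for $\Lambda$ is a compact convex set $K\subset\C$ with $0\in K$ and $E_\Lambda(K)\subseteq K$. It is \emph{strict} if $E_\Lambda(K)\subseteq\Int K$. We write $\cS$ for the set of parameters that have a strict trap.
\end{definition}

A trap is closed under \eqref{eq:op}, so it contains $V_\Lambda$. Conversely, if $V_\Lambda$ is bounded then its closed convex hull is a trap. Hence \emph{$\cV_\infty$ is the set of parameters that have a trap.} A strict trap remains one for nearby parameters, so $\cS$ is open and $\cS\subseteq\cU_\infty$.

\begin{lemma}\label{lem:strict}
Each compact subset of $\cS$ lies in $d\cdot\cU_d$ for all large $d$.
\end{lemma}

\begin{proof}
Let $K$ be a strict trap for $\Lambda_0$. Uniformly in $Z_1,\dots,Z_d\in K$,
\[
d\cdot F_{\Lambda/d}\Big(\frac{Z_1}{d},\dots,\frac{Z_d}{d}\Big)
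=e^{O(1/d)}\,E_\Lambda\Big(\frac{Z_1+\dots+Z_d}{d}\Big).
\]
The average lies in $K$, and $E_{\Lambda_0}(K)$ is a compact subset of $\Int K$. So there are $d_0$ and an open neighborhood $N$ of $\Lambda_0$ such that, for $d\ge d_0$ and $\Lambda\in N$, the set $K/d$ avoids $-1$ and is closed under $F_{\Lambda/d}$ with $d$ inputs. It then contains $R(\Lambda/d)$ for all $R\in\cR_d$, and Lemma~\ref{lem:ratio} gives $N\subseteq d\cdot\cU_d$. Finitely many such $N$ cover a compact subset of $\cS$.
\end{proof}

\section{The sets $\cS$, $\cU_\infty$ and $\cV_\infty$}\label{sec:traps}

If we follow $E_\Lambda$ by a contraction towards an interior point of a trap, the result is again an exponential map, up to conjugation by a translation.

\begin{lemma}\label{lem:shift}
Let $K$ be a trap for $\Lambda$, let $P\in\Int K$ and let $0<\eps<1$. Then $K-\eps P$ is a strict trap for $\Lambda'=(1-\eps)e^{-\eps P}\Lambda$.
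\end{lemma}

\begin{proof}
The set $K-\eps P$ contains $0$ because $\eps P\in K$. For $Z\in K$, convexity gives
\[
E_{\Lambda'}(Z-\eps P)+\eps P=(1-\eps)E_\Lambda(Z)+\eps P\in\Int K.\qedhere
\]
\end{proof}

It remains to find interior points.

\begin{lemma}\label{lem:nonreal}
We have $\cV_\infty\setminus\R\subseteq\overline{\cS}$ and $\cU_\infty\setminus\R\subseteq\cS$.
\end{lemma}

\begin{proof}
If $K$ is a trap for $\Lambda$ then so is $K+[0,1]$, since $E_\Lambda(Z+t)=e^{-t}E_\Lambda(Z)\in K$ for $Z\in K$ and $t\ge0$. As $\Lambda=E_\Lambda(0)\in K$, this trap contains the parallelogram $[0,\Lambda]+[0,1]$.

Fix $\Lambda_0\notin\R$. The point $P=(1+\Lambda_0)/2$ is interior to that parallelogram for all $\Lambda$ in a neighborhood $N$ of $\Lambda_0$. With $c_\eps=(1-\eps)e^{-\eps P}$, Lemma~\ref{lem:shift} gives
\[
c_\eps\cdot(\cV_\infty\cap N)\subseteq\cS\qquad(0<\eps<1).
\]
Note that $c_\eps\to1$ as $\eps\to0$. If $\Lambda_0\in\cV_\infty$, then $\Lambda_0=\lim c_\eps\Lambda_0\in\overline\cS$. If $\Lambda_0\in\cU_\infty$, then $\Lambda_0/c_\eps\in\cV_\infty\cap N$ for small $\eps$, so $\Lambda_0\in\cS$.
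\end{proof}

For positive parameters we write down a trap. This is in the spirit of Bencs, Csikv\'ari, Srivastava and Vondr\'ak~\cite{BCSV}, who reproved the theorem of \cite{PR} by means of explicit trapping regions.

\begin{lemma}\label{lem:real}
We have $\cV_\infty\cap\R\subseteq[-1/e,\infty)$ and $(-1/e,e)\subseteq\cS$.
\end{lemma}

\begin{proof}
If a real $\Lambda$ has a trap $K$, then $E_\Lambda$ has a fixed point $x$ in the invariant compact interval $K\cap\R$. So $\Lambda=xe^x\ge-1/e$.

For $|\Lambda|<1/e$ the closed unit disk is a strict trap. For $0<\Lambda<e$, choose $\delta\in(0,\pi/2)$ with $\Lambda\tan\delta\le e\delta$ and let
\[
K=\{x+iy:\ 0\le x\le e,\ |y|\le x\tan\delta,\ |y|\le\delta\}.
\]
The image of $x+iy\in K$ under $E_\Lambda$ has modulus at most $e$ and argument $-y\in[-\delta,\delta]$. Its imaginary part has absolute value at most
\[
\Lambda e^{-x}|y|\le\Lambda xe^{-x}\tan\delta\le(\Lambda/e)\tan\delta\le\delta .
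\]
So $K$ is a trap, and Lemma~\ref{lem:shift} with $P=1$ gives $(1-\eps)e^{-\eps}\Lambda\in\cS$. As $\Lambda$ and $\eps$ vary, these numbers fill $(0,e)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{Zeros outside the cardioid}

Put $r_d=d^d/(d-1)^{d+1}$, so that $d\,r_d\to e$.

\begin{lemma}\label{lem:cardioid}
For every $d\ge2$ we have $\cU_d\subseteq\overline{\cC_d}$. In particular, $|\lambda|\le r_d$ on $\cU_d$.
\end{lemma}

The first step of the proof, a sequence of ratios that converges to a fixed point, is due to \cite[Lemma 11]{BGGS}. Montel's theorem was brought to this problem in \cite{PR}, and was applied to compositions of different tree recursions in \cite{Buys}. Our shortcut is that outside the cardioid the same point is repelling for one recursion and attracting for another. A suitable composition of the two then changes stability inside any given disk of parameters.

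\begin{proof}
Suppose not. Then $\cU_d$ contains an open disk $D$ disjoint from $\overline{\cC_d}\cup\R$. Let $\cN$ be the closure of $\cR_d$ in the space of holomorphic maps from $D$ to the Riemann sphere, under locally uniform convergence. The nonzero members of $\cR_d$ omit $0,-1,\infty$ on $D$, so $\cN$ is compact by Montel's theorem. By the identity theorem it follows that
\begin{itemize}
\item[$(*)$] a sequence in $\cN$ that converges pointwise on a nonempty open subset of $D$ converges in $\cN$.
\end{itemize}

\emph{Step 1: a fixed point in $\cN$.} Define members of $\cR_d$ by $R_1=\dots=R_d=0$ and $R_{n+1}=F_\lambda(R_{n-d+1},\dots,R_n)$ for $n\ge d$. Fix $\lambda\in D$. The products $a_n=\prod_{j=1}^n(1+R_j(\lambda))$ satisfy $a_0=\dots=a_d=1$ and $a_{n+1}=a_n+\lambda a_{n-d}$, so
\[
\sum_{n\ge0}a_nt^n=\frac1{1-t-\lambda t^{d+1}}.
\]
The reciprocals of the poles are the roots of $y^d(y-1)=\lambda$. They are simple, since the critical values of $y^d(y-1)$ are real. They also have distinct moduli: two roots with the same $|y|$ have the same $|y-1|$ and are thus conjugate, which forces $\lambda\in\R$. Let $y$ be the root of largest modulus. Partial fractions give $a_n\sim cy^n$ with $c\ne0$, and hence
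\[
R_n(\lambda)=a_n/a_{n-1}-1\longrightarrow p(\lambda):=y-1,\qquad p(1+p)^d=\lambda .
\]
By $(*)$ we have $p\in\cN$. Put
\[
\mu=\frac{-p}{1+p}=\frac{-\lambda}{y^{d+1}},\qquad\text{so that}\qquad
\lambda=\frac{-\mu}{(1+\mu)^{d+1}}.
\]
The moduli of the $d+1$ roots have product $|\lambda|$, so $|\mu|<1$. The last formula shows that $\mu$ is not constant. It is also the parametrization of the cardioid at $u=d\mu$, so $|d\mu|>1$ on $D$.

\emph{Step 2: a change of stability.} The maps
\[
f_\lambda(z)=\frac{\lambda}{(1+z)^d},\qquad
g_\lambda(z)=\frac{\lambda}{(1+z)(1+p(\lambda))^{d-1}}
\]
both fix $p(\lambda)$, with multipliers $d\mu$ and $\mu$ respectively. Both act on $\cN$. Indeed, if $Q\in\cN$ is the limit of $Q_n\in\cR_d$, then $f_\lambda(Q)$ and $g_\lambda(Q)$ are the pointwise limits of the members $F_\lambda(Q_n,\dots,Q_n)$ and $F_\lambda(Q_n,R_n,\dots,R_n)$ of $\cR_d$.

The function $-\log|\mu|/\log d$ is nonconstant and takes values in $(0,1)$. So it takes values on both sides of some fraction $k/\ell$ with $0<k<\ell$. The composition $h_\lambda=f_\lambda^{\circ k}\circ g_\lambda^{\circ(\ell-k)}$ fixes $p(\lambda)$ with multiplier $d^k\mu^\ell$. This fixed point is therefore attracting for $\lambda$ in a nonempty open set $D_-\subset D$, and repelling for $\lambda$ in a nonempty open set $D_+\subset D$.

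\emph{Step 3: the contradiction.} The rational function $R_n(1+R_n)^d$ has degree divisible by $d+1$, so it is not the identity. Hence $R_n(\lambda)=p(\lambda)$ has finitely many solutions, and we can pick $\lambda_0\in D_+$ with $R_n(\lambda_0)\ne p(\lambda_0)$ for all $n$. A repelling fixed point has a neighborhood that contains no entire forward orbit except its own. So there are integers $m_n\ge0$ for which the functions
\[
H_n(\lambda)=h_\lambda^{\circ m_n}(R_n(\lambda)),
\]
which belong to $\cN$, satisfy $H_n(\lambda_0)\not\to p(\lambda_0)$. For $\lambda\in D_-$, however, we have $|H_n(\lambda)-p(\lambda)|\le|R_n(\lambda)-p(\lambda)|$ once $n$ is large. Thus $H_n\to p$ on $D_-$, and by $(*)$ on all of $D$. This is a contradiction.
\end{proof}

\subsection{Limits of zero-free parameters}

\begin{lemma}\label{lem:limit}
Suppose that $\lambda_d\in\cU_d$ and $d\lambda_d\to\Lambda$ as $d\to\infty$ along some sequence of degrees. Then $|\Lambda|\le e$ and $\Lambda\in\cV_\infty$.
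\end{lemma}

\begin{proof}
Lemma~\ref{lem:cardioid} gives $|\Lambda|\le e$. We may assume that $\Lambda\ne0$ and $d\ge3$.

Write $d=k+m$ with $k=\lfloor d/2\rfloor$. Given $R\in\cR_d$, put $q=\lambda/(1+R)^k$. Then $S\circ q\in\cR_d$ for every $S\in\cR_m$, by induction and the identity
\[
F_{q}(z_1,\dots,z_m)=F_\lambda(z_1,\dots,z_m,\underbrace{R,\dots,R}_{k}).
\]
By Lemma~\ref{lem:ratio}, the set $q(\cU_d)\subseteq\C$ misses $\cZ_m$. It is open, because $q'(0)=1$ shows that $q$ is nonconstant. So it lies in $\cU_m$, and Lemma~\ref{lem:cardioid} yields
\begin{equation}\label{eq:bound}
\Big|\frac{d\lambda_d}{(1+R(\lambda_d))^{\lfloor d/2\rfloor}}\Big|\le d\,r_{\lceil d/2\rceil}\qquad\text{for all }R\in\cR_d .
\end{equation}

Let $L\subseteq\C$ be the set of all limits $\lim d\,Q_d(\lambda_d)$ with $Q_d\in\cR_d$, taken along the given sequence of degrees. It contains $0$ and is closed under \eqref{eq:op}. Indeed, if $d\,Q_{d,i}(\lambda_d)\to Z_i$ for each $i$, then
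\[
Q_d=\lambda\prod_i(1+Q_{d,i})^{-\lfloor s_id\rfloor}\in\cR_d
\qquad\text{and}\qquad
d\,Q_d(\lambda_d)\to\Lambda e^{-\sum s_iZ_i}.
\]
Hence $V_\Lambda\subseteq L$. Passing to the limit in \eqref{eq:bound} gives $|\Lambda e^{-Z/2}|\le2e$ for all $Z\in V_\Lambda$. This inequality defines a half-plane, so it holds on the convex hull of $V_\Lambda$. Each nonzero point of $V_\Lambda$ equals $\Lambda e^{-Z}$ for some $Z$ in that hull, and so has modulus at most $4e^2/|\Lambda|$.
\end{proof}

\subsection{Conclusion of the proof}

By Lemmas~\ref{lem:strict} and~\ref{lem:cardioid} we have $|\Lambda|\le e$ on $\cS$. The same bound holds on $\cU_\infty\setminus\R$ by Lemma~\ref{lem:nonreal}, and hence on the whole open set $\cU_\infty$. Lemmas~\ref{lem:real} and~\ref{lem:nonreal} now give
\begin{equation}\label{eq:US}
\cU_\infty\cap\R=(-1/e,e)\qquad\text{and}\qquad\cU_\infty=\cS .
\end{equation}
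A closed set $K_1\subseteq\cU_\infty$ is thus a compact subset of $\cS$. By Lemma~\ref{lem:strict} it lies in $d\cdot\cU_d$ for all large $d$.

Let $K_2\supseteq\overline{\cU_\infty}$ be open, and suppose that for infinitely many $d$ there is $\lambda_d\in\cU_d$ with $d\lambda_d\notin K_2$. By Lemma~\ref{lem:cardioid} the points $d\lambda_d$ are bounded, so a subsequence converges to some $\Lambda\notin K_2$. Lemma~\ref{lem:limit} gives $\Lambda\in\cV_\infty$ and $|\Lambda|\le e$. Then $\Lambda\in\overline\cS\subseteq K_2$, by Lemma~\ref{lem:nonreal} if $\Lambda\notin\R$ and by Lemma~\ref{lem:real} if $\Lambda\in\R$. This contradiction proves the second inclusion.

Hausdorff convergence follows by taking for $K_1$ a finite $\eps$-net of $\cU_\infty$, and for $K_2$ the $\eps$-neighborhood of $\cU_\infty$. \qed

\section{The shape of $\cU_\infty$}\label{sec:B}

We turn to Theorem~\ref{thm:B}. A trap for $\Lambda$ is also a trap for $c\Lambda$ when $0<c\le1$. So the open set $c\cdot\cU_\infty$ lies in $\cV_\infty$, and hence in $\cU_\infty$. Since $0\in\cU_\infty$, this proves part~(1).

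\subsection{Comparison with the cardioid}

The half-plane argument in the next proof is from \cite[Section 3]{BBP}.

\begin{lemma}\label{lem:inside}
We have $\cV_\infty\setminus\R\subseteq\cC_\infty$.
\end{lemma}

\begin{proof}
Let $K$ be a trap for $\Lambda\notin\R$. By Brouwer's theorem $E_\Lambda$ has a fixed point $w\in K$. Then $\Lambda=we^w$, so $w\notin\R$, and $E_\Lambda'(w)=-w$. It suffices to show that $|w|<1$.

Suppose that $w\in\partial K$. Choose $\nu\ne0$ with $\operatorname{Re}(\nu(Z-w))\ge0$ on $K$. Taking $Z=E_\Lambda^{\circ n}(w-tw)$ and letting $t\downarrow0$, we get $\operatorname{Re}(\nu(-w)^{n+1})\ge0$ for all $n\ge0$. But the powers of a non-real number do not stay in a half-plane bounded by a line through $0$. Hence $w\in\Int K$.

The open map $E_\Lambda$ sends $\Int K$ into itself. It is not onto, because $E_\Lambda(K)$ avoids a neighborhood of $0\in K=\overline{\Int K}$. The Schwarz lemma, transferred to $\Int K$ by a Riemann map, gives $|w|=|E_\Lambda'(w)|<1$.
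\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
By Theorem~\ref{thm:A}, every point of $\overline{\cU_\infty}$ is a limit as in Lemma~\ref{lem:limit}. So it lies in $\cV_\infty$ and has modulus at most $e$. By Lemma~\ref{lem:inside}, the non-real points of $\overline{\cU_\infty}$ lie in the open set $\cC_\infty$. By Lemma~\ref{lem:real} and \eqref{eq:US}, the real points of $\partial\cU_\infty$ are exactly $-1/e$ and $e$.

It remains to check that $\cC_\infty\cap\R=(-1/e,e)$. If $w=x+iy$ with $y\ne0$ and $we^w\in\R$, then $x=-y\cot y$, so $|w|=|y/\sin y|>1$. Hence $\cC_\infty\cap\R=\{xe^x:-1<x<1\}$, as required.
\end{proof}

\subsection{The boundary near $e$}

By \eqref{eq:rho}, $\theta=\gamma^2/\sqrt3+O(\gamma^4)$ is an analytic function of $\gamma\in[0,\pi)$. With $\tau=\theta/\gamma$ we have $\sin\gamma=\gamma\sqrt{1-\tau^2}$, so
\[
\log\rho(\theta)=\frac12\log\frac{1+\tau}{1-\tau}+(1-\tau)\gamma\cot\gamma=1-\frac{\gamma^2}3+O(\gamma^3).
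\]
Thus $\rho$ is continuous at $0$, and $\gamma$ parametrizes $\Gamma$ analytically, with
\begin{equation}\label{eq:corner}
\rho(\theta)e^{i\theta}=e\cdot\Big(1+\tfrac23\,e^{2\pi i/3}\gamma^2+O(\gamma^3)\Big).
\end{equation}

The next two lemmas find the end of $\cV_\infty$ on each ray of small positive argument. The first uses a truncated form of the region from \cite[Section 5]{BBP}. The second replaces the argument with neutral fixed points given there.

\begin{lemma}\label{lem:lower}
If $\theta>0$ is small, then $\rho(\theta)e^{i\theta}\in\cV_\infty$.
\end{lemma}

\begin{proof}
Put $r=\rho(\theta)$ and $\Lambda=re^{i\theta}$. For small $\theta$ we have $\gamma<\pi/2$ and $\theta+r\sin\gamma\le\pi/2$. We claim that
\[
T=\{se^{i\varphi}:\ 0\le s\le r,\ -\gamma\le\varphi\le\pi/2,\ s\sin\varphi\le\gamma+\theta\}
\]
is a trap. A point $x+iy\in T$ satisfies $x\ge\max(0,-y\cot\gamma)$ and $-r\sin\gamma\le y\le\gamma+\theta$. Its image is $se^{i\varphi}$, where $s=re^{-x}\le r$ and $\varphi=\theta-y\in[-\gamma,\pi/2]$. The last condition defining $T$ is trivial if $\varphi\le0$. If $\varphi>0$, then
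\[
s\sin\varphi\le re^{(\theta-\varphi)\cot\gamma}\sin\varphi\le re^{(\theta-\gamma)\cot\gamma}\sin\gamma=\gamma+\theta,
\]
because the concave function $\log\sin\varphi-\varphi\cot\gamma$ is maximal at $\varphi=\gamma$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $0<\theta<\pi$ and $r>\rho(\theta)$, then $re^{i\theta}\notin\cV_\infty$.
\end{lemma}

\begin{proof}
For $\theta\le\beta<\pi$ put
\[
\Phi(\beta)=\frac{\beta+\theta}{\sin\beta}\,e^{(\beta-\theta)\cot\beta},\qquad
B_\beta=\frac{\beta-\theta}{\sin\beta}\,e^{-i\beta}.
\]
The logarithmic derivative of $\Phi$ is $1/(\beta+\theta)-(\beta-\theta)/\sin^2\beta$, which has the sign of $\theta^2-(\beta^2-\sin^2\beta)$. Hence $\Phi(\beta)\le\Phi(\gamma)=\rho(\theta)<r$ for all $\beta$.

Suppose that $K$ is a trap for $\Lambda=re^{i\theta}$. Since $B_\theta=0$ and $|B_\beta|\to\infty$ as $\beta\to\pi$, there is a largest $\beta$ with $B_\beta\in K$. Then $K$ contains
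\[
E_\Lambda(B_\beta)=\frac r{\Phi(\beta)}\,(\beta+\theta)(\cot\beta+i).
\]
As $r>\Phi(\beta)$, it contains $A_\alpha=(\alpha+\theta)(\cot\beta+i)$ for all $\alpha\ge\beta$ close to $\beta$. So it also contains $E_\Lambda(A_\alpha)=re^{-(\alpha+\theta)\cot\beta}e^{-i\alpha}$. Now
\[
|E_\Lambda(A_\beta)|>\frac{\beta+\theta}{\sin\beta}\,e^{-2\theta\cot\beta}\ge\frac{\beta-\theta}{\sin\beta}=|B_\beta|,
\]
where we used $\cot\beta\le1/\beta$, and $e^{-2t}\ge(1-t)/(1+t)$ for $t=\theta/\beta\in(0,1]$. By continuity, $B_\alpha$ lies on the segment $[0,E_\Lambda(A_\alpha)]\subseteq K$ for $\alpha$ slightly larger than $\beta$. This contradicts the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
The set $\cV_\infty$ is star-convex from $0$ and invariant under conjugation. By the last two lemmas there is $\theta_0>0$ such that, for $0<|\theta|<\theta_0$ and $r>0$, we have $re^{i\theta}\in\cV_\infty$ if and only if $r\le\rho(|\theta|)$. Together with \eqref{eq:US} and the continuity of $\rho$, this shows that in the sector $|\theta|<\theta_0$ the set $\cU_\infty$ is given by $r<\rho(|\theta|)$, and its boundary by $r=\rho(|\theta|)$. By \eqref{eq:corner}, the two arcs leave $e$ in the directions $e^{\pm2\pi i/3}$.
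\end{proof}

\begin{thebibliography}{BBGPR24}

\bibitem[Bar16]{Bar}
A.~Barvinok, \emph{Combinatorics and complexity of partition functions}, Algorithms and Combinatorics, vol.~30, Springer, 2016.

\bibitem[Ben18]{Be}
F.~Bencs, \emph{On trees with real-rooted independence polynomial}, Discrete Math. \textbf{341} (2018), 3321--3330.

\bibitem[BB25]{BB}
F.~Bencs and P.~Buys, \emph{Optimal zero-free regions for the independence polynomial of bounded degree hypergraphs}, Random Structures Algorithms (2025); arXiv:2306.00122.

\bibitem[BBP24]{BBP}
F.~Bencs, P.~Buys and H.~Peters, \emph{The limit of the zero locus of the independence polynomial for bounded degree graphs}, Michigan Math. J., advance publication (2024), doi:10.1307/mmj/20226256; arXiv:2111.06451.

\bibitem[BCSV23]{BCSV}
F.~Bencs, P.~Csikv\'ari, P.~Srivastava and J.~Vondr\'ak, \emph{On complex roots of the independence polynomial}, Proceedings of SODA 2023; arXiv:2204.04868.

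\bibitem[BGG\v{S}20]{BGGS}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg and D.~\v{S}tefankovi\v{c}, \emph{Inapproximability of the independent set polynomial in the complex plane}, SIAM J. Comput. \textbf{49} (2020); arXiv:1711.00282, whose numbering we follow.

\bibitem[BBGPR24]{BBGPR}
D.~de Boer, P.~Buys, L.~Guerini, H.~Peters and G.~Regts, \emph{Zeros, chaotic ratios and the computational complexity of approximating the independence polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{176} (2024); arXiv:2104.11615.

\bibitem[Buy21]{Buys}
P.~Buys, \emph{Cayley trees do not determine the maximal zero-free locus of the independence polynomial}, Michigan Math. J. \textbf{70} (2021); arXiv:1903.05462.

\bibitem[PaR17]{PaR}
V.~Patel and G.~Regts, \emph{Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials}, SIAM J. Comput. \textbf{46} (2017), 1893--1919.

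\bibitem[PeR19]{PR}
H.~Peters and G.~Regts, \emph{On a conjecture of Sokal concerning roots of the independence polynomial}, Michigan Math. J. \textbf{68} (2019), 33--55.

\bibitem[SS05]{SS}
A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem[She85]{Sh}
J.~B. Shearer, \emph{On a problem of Spencer}, Combinatorica \textbf{5} (1985), 241--245.

\bibitem[Wei06]{W}
D.~Weitz, \emph{Counting independent sets up to the tree threshold}, Proceedings of STOC 2006, 140--149.

\bibitem[YL52]{YL}
C.~N. Yang and T.~D. Lee, \emph{Statistical theory of equations of state and phase transitions. I. Theory of condensation}, Phys. Rev. \textbf{87} (1952), 404--409.

\end{thebibliography}

\end{document}
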